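\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\bS}{\mathbb S}\newcommand{\bM}{\mathbb M}
\newcommand{\z}{\mathfrak z}\newcommand{\B}{\mathcal B}\newcommand{\E}{\mathcal E}
\newcommand{\Fl}{\mathfrak F}\newcommand{\ov}{\overline}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator*{\CT}{CT}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]

\title[The regularized Petersson product in every weight]{The regularized Petersson product: an exact $\xi$--Bol identity, and the radical and signature in every weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

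\begin{document}

\begin{abstract}
Bringmann and Kane proved an identity between the regularized Petersson products of the images of two polar harmonic Maass forms under $\xi$ and under Bol's operator. It applies to forms on $\SL_2(\Z)$ that are bounded at the cusp and have no residues. We remove these hypotheses by computing the exact defect in every integral weight $k\ge2$. We also determine the radical and the signature of the regularized product for every cofinite Fuchsian group, unitary multiplier system, real weight $k$, and nonempty set $\Sigma$ of allowed poles. The product is degenerate exactly when $k$ is an integer $\ge2$ and $\Sigma$ is finite, and it then has an explicit finite signature. In all other cases its signature is $(\infty,\infty)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Known results}
Write $z=x+iy$, $D=\frac1{2\pi i}\partial_z$, and $\xi F=2iy^{2-k}\ov{\partial_{\bar z}F}$. Petersson's inner product in weight $k$ was extended to forms with poles in $\HH$ by Bringmann, Kane and von Pippich \cite{BKvP}, and to forms with poles at cusps by Bringmann, Diamantis and Ehlen \cite{BDE}. The main theorem of Bringmann and Kane \cite[Theorem 1.1]{BK} is the identity
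\begin{equation}\label{old}
\langle\xi F,\xi G\rangle=-\frac{(4\pi)^{2k-2}}{(k-2)!^2}\langle D^{k-1}G,D^{k-1}F\rangle .
\end{equation}
Here $k\ge4$ is even (it is their $2k$), and $F,G$ are polar harmonic Maass forms of weight $2-k$ on $\SL_2(\Z)$, bounded at the cusp. The elliptic expansions of $\xi F$ and $\xi G$ must have no terms of pole order $1,\dots,k-1$. Bringmann and Kane show that \eqref{old} fails without this last condition. They also show that the meromorphic cusp forms with poles at one given point form a finite-dimensional space modulo their radical (the ``degenerate part''), and that the radical is zero if poles are allowed everywhere in $\HH$.

For weakly holomorphic forms of integral or half-integral weight, the radical consists of the forms $\xi F$ for which $F$ has vanishing holomorphic part \cite[Corollary 4.5]{BDE}. For $\SL_2(\Z)$ and positive even weight, this radical was identified in \cite{BK2}, and the dimension of the quotient follows from \cite{BGKO}. Related results concern holomorphic forms \cite{PP}, Hecke operators on quotients of spaces of meromorphic cusp forms \cite{Hecke}, and the cohomology and harmonic lifts of meromorphic forms of integral weight \cite{Ei,BrF}. To our knowledge, the defect in \eqref{old}, the signature for a general set of poles, and the radical in weights $k\notin\Z_{\ge2}$ had not been determined.

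\subsection{Notation}
Let $\Gamma\subset\SL_2(\R)$ be a discrete group of finite covolume containing $-I$. It may be cocompact. We identify $\gamma$ with $-\gamma$ when counting elements. Let $X$ be the compactification of $\Gamma\backslash\HH$. Let $k\in\R$, and let $\rho:\Gamma\to U(N)$ be a multiplier system of weight $k$, so that $\rho(\gamma)(cz+d)^k$ is an automorphy factor for $\Gamma/\{\pm I\}$. Then $\bar\rho$ is a multiplier system of weight $2-k$. A dot denotes the standard \emph{bilinear} product on $\C^N$.

Meromorphic modular forms are understood to be meromorphic at the cusps. For $\Sigma\subset X$, let $\bS_k^\Sigma(\rho)$ be the space of meromorphic forms of weight $k$ that are holomorphic outside $\Sigma$ and vanish at the cusps outside $\Sigma$. Thus $\Sigma=\emptyset$ gives the cusp forms $S_k(\rho)$, and $\Sigma=\{\text{cusps}\}$ gives the weakly holomorphic forms. Define $\bM_{2-k}^\Sigma$ in the same way in weight $2-k$, without the vanishing condition.

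Represent an interior point $P\in X$ by $\z\in\HH$, with stabilizer $\Gamma_P$ of order $e_P$, and put
\[
w=\frac{z-\z}{z-\bar\z},\qquad t=|w|^2,\qquad \lambda=\frac{z-\bar\z}{2i\sqrt{\operatorname{Im}\z}},\qquad b_n=(-1)^n\binom{k-2}{n}.
\]
When working at a cusp $P$, conjugate $\Gamma$ so that $P=\infty$ has width $1$, and put $e_P=1$. Using principal branches, define:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
 &P\text{ interior},\ j\in\Z&P\text{ a cusp},\ j\in\R\\ \hline
\phi_j&\lambda^{k-2}w^j&e^{2\pi ijz}\\
\phi_j^*&\lambda^{-k}w^{-j-1}&e^{-2\pi ijz}\\
\beta_j&\sum_{n\ge0}b_n\,t^{n-j}/(n-j)&-y^{k-1}\operatorname{Re}E_{2-k}(-4\pi jy)\quad(j\ne0)\\
\omega_P&-4\pi/e_P&1
\end{array}
\]
Here $E_\nu(x)$ is the analytic continuation of $\int_1^\infty e^{-xu}u^{-\nu}du$. At a cusp we put $\beta_0=y^{k-1}/(k-1)$. The expressions $t^0/0$ and $y^0/0$ mean $\log t$ and $\log y$. In the two cases,
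\begin{equation}\label{betader}
\beta_j'(t)=t^{-j-1}(1-t)^{k-2},\qquad \beta_j'(y)=y^{k-2}e^{4\pi jy}.
\end{equation}
Near $P$, a meromorphic form of weight $k$ has an expansion $f=\sum_ja_f(j)\phi_j^*$ with $a_f(j)=0$ for $j\gg0$. We suppress $P$ in the notation for coefficients.

Choose small disjoint neighbourhoods $U_P=\{t<t_P\}$ or $\{y>y_P\}$ of finitely many points of $X$, including the cusps and the poles of $f$ and $g$. The \emph{regularized product} is
\begin{equation}\label{reg}
\langle f,g\rangle=\int_{X\setminus\bigcup U_P}f\cdot\bar g\,y^{k-2}dx\,dy-\sum_P\omega_P\sum_j a_f(j)\cdot\ov{a_g(j)}\;\beta_j\big|_{\partial U_P}.
\end{equation}
It is Hermitian, and by \eqref{betader} it does not depend on the $U_P$. At an interior point, the added term is the constant term at $s=0$ of $\int_{U_P}f\cdot\bar g\,t^sy^{k-2}dx\,dy$. This is the regularization of \cite{BKvP,BK}. At a cusp it is the regularization of \cite{BDE}. The \emph{signature} $(n_+,n_-)$ of a Hermitian space consists of the suprema of the dimensions of its positive and negative definite subspaces.

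Put $\E_Pg=\sum_j\ov{a_g(j)}\beta_j\phi_j$. This converges near $P$, since $\beta_j\phi_j=O(|\phi_j^*|)$ locally uniformly as $j\to-\infty$. From \eqref{betader}, $y=|\lambda|^2(1-t)$ and $dz=2i\lambda^2dw$, we get $\xi(\beta_j\phi_j)=\phi_j^*$. Hence $\xi\E_Pg=g$.

A \emph{polar harmonic Maass form} of weight $2-k$ for $\bar\rho$ is a function $F$ with that transformation law, real-analytic off finitely many orbits, such that $\xi F$ is a meromorphic form and each \emph{holomorphic part} $F_P^+=F-\E_P(\xi F)$ is meromorphic at $P$. Thus near $P$
\[
F=\sum_{j\gg-\infty}c_F^+(j)\phi_j+\sum_{j\ll\infty}c_F^-(j)\beta_j\phi_j,\qquad c_F^-(j)=\ov{a_{\xi F}(j)}.
\]
Up to normalization these are the expansions in \cite[\S2.3]{BK} and \cite[\S2]{BDE}, so the forms of both papers are included.

\subsection{Results}
Suppose first that $k\ge2$ is an integer. Put
\[
m=k-2,\qquad \B=\frac{(4\pi)^{k-1}}{(k-2)!}D^{k-1}.
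\]
The set $I_P$ of \emph{critical} indices is $\{0,\dots,m\}$ at an interior point and $\{0\}$ at a cusp. A form $f$ is \emph{residue-free} if $a_f(j)=0$ for all $P$ and all $j\in I_P$. For $j\in I_P$, put
\[
C_j=\beta_j(1)=\sum_{0\le n\le m,\ n\neq j}\frac{b_n}{n-j}\ \text{ at an interior point},\qquad C_0=0\ \text{ at a cusp}.
\]

\begin{main}\label{A}
Let $k\ge2$ be an integer. For all polar harmonic Maass forms $F,G$ of weight $2-k$ for $\bar\rho$,
\begin{multline}\label{new}
\langle\xi F,\xi G\rangle+(-1)^k\langle\B G,\B F\rangle\\
=\sum_{P\in X}\omega_P\sum_{j\in I_P}\Big(\ov{c_F^-(j)}\cdot c_G^+(j)+\ov{c_F^+(j)}\cdot c_G^-(j)+2C_j\,\ov{c_F^-(j)}\cdot c_G^-(j)\Big).
\end{multline}
The sum is finite. For fixed $F$, it vanishes for all $G$ with $\xi G$ residue-free if and only if $\xi F$ is residue-free.
\end{main}

Under the hypotheses of \eqref{old}, every term on the right is zero. So \eqref{old} is a special case.

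Let $V$ be the space of $\C^N$-valued polynomials of degree at most $m$, with $\Gamma$ acting in weight $2-k$ with multiplier $\rho$. For a meromorphic form $H$ of this weight and multiplier, the \emph{polynomial part} $\pi_PH=\sum_{j\in I_P}c_H^+(j)\phi_j$ lies in $V^{\Gamma_P}$. Write $d_\rho=\dim S_k(\rho)$.

\begin{main}\label{B}
Let $k\ge2$ be an integer, and let $\Sigma\subset X$ be nonempty.
\begin{enumerate}
\item Let $\Sigma$ be finite. A meromorphic form $g$ is orthogonal to $\bS_k^\Sigma(\rho)$ if and only if $g=\B H$ for a meromorphic form $H$ with $\pi_PH=0$ for all $P\in\Sigma$. The radical of $\bS_k^\Sigma(\rho)$ consists of those $\B H$ for which also $H\in\bM^\Sigma_{2-k}(\rho)$.
\item Let $\Sigma$ be finite, and put $r=\sum_{P\in\Sigma}\dim V^{\Gamma_P}-\dim V^\Gamma$. The signature of $\bS_k^\Sigma(\rho)$ is
\[
(d_\rho+r,\ d_{\bar\rho}+r)\ \text{ for even }k,\qquad (d_\rho+d_{\bar\rho}+r,\ r)\ \text{ for odd }k.
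\]
\item If $\Sigma$ is infinite, then $\bS_k^\Sigma(\rho)$ is non-degenerate of signature $(\infty,\infty)$.
\end{enumerate}
\end{main}

For example, take $\SL_2(\Z)$, even $k\ge4$, and one interior point $P$. The quotient shown to be finite-dimensional in \cite[Corollary 1.4]{BK} has signature $(n,n)$, where
\[
n=\dim S_k+2\Big\lfloor\frac{k-2}{2e_P}\Big\rfloor+1.
\]

All other weights behave differently.

\begin{main}\label{C}
Let $k\in\R\setminus\Z_{\ge2}$.
\begin{enumerate}
\item A polar harmonic Maass form $G$ of weight $2-k$ with $G_P^+=0$ at a single point $P\in X$ is zero.
\item For every nonempty $\Sigma$, no nonzero meromorphic form is orthogonal to $\bS_k^\Sigma(\rho)$. In particular, $\bS_k^\Sigma(\rho)$ is non-degenerate.
\item For every nonempty $\Sigma$, the signature of $\bS_k^\Sigma(\rho)$ is $(\infty,\infty)$.
\end{enumerate}
\end{main}

Thus the product of \cite{BDE} on weakly holomorphic forms is non-degenerate in every weight $k\in\frac12+\Z$ and every integral weight $k\le1$. By (3), in these weights no subspace of finite codimension is semidefinite or of finite rank. So the reduction to classical products of cusp forms that \eqref{old} provides has no analogue outside the weights of Theorem \ref{A}.

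Theorem \ref{A} is proved by a local computation, without Poincar\'e series. Theorem \ref{B} follows from it and Serre duality. Theorem \ref{C} rests on a contour formula for $\E_Pg$, which also gives a formula of Haberland type in every real weight.

\section{Residues and duality}

In this section $k$ is any real number. Let $\mathcal S$ be the sheaf on $X$ of holomorphic forms of weight $k$ for $\rho$ that vanish at cusps. Let $\mathcal M$ be the sheaf of holomorphic forms of weight $2-k$ for $\bar\rho$ that are bounded at cusps.

These are vector bundles, and $f\cdot h\,dz$ is a perfect pairing $\mathcal S\times\mathcal M\to\Omega_X^1$. Indeed, after diagonalizing the action of $\Gamma_P$, the local generators of a component are $\phi^*_{\alpha-e_P}$ and $\phi_\alpha$ for some $0\le\alpha<e_P$. Their product with $dz$ generates $\Omega^1_X$. For meromorphic germs $f$ and $h=\sum c(j)\phi_j$ of the two bundles, put
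\[
(f,h)_P=2\pi i\Res_P(f\cdot h\,dz)=\omega_P\sum_ja_f(j)\cdot c(j).
\]
The next lemma is the Stokes argument of \cite{BF}, as used in \cite{BDE,BKvP}.

\begin{lemma}\label{stokes}
If $f$ is a meromorphic form and $G$ is a polar harmonic Maass form, then $\langle f,\xi G\rangle=\sum_{P}(f,G_P^+)_P$.
\end{lemma}
\begin{proof}
With $g=\xi G$ we have
\begin{equation}\label{exact}
d(f\cdot G\,dz)=-f\cdot\bar g\,y^{k-2}dx\wedge dy.
\end{equation}
So the integral in \eqref{reg} equals
\[
\sum_P\int_{\partial U_P}f\cdot G\,dz=\sum_P\omega_P\sum_ja_f(j)\cdot\big(c_G^+(j)+\ov{a_g(j)}\,\beta_j|_{\partial U_P}\big).
\]
The terms containing $\beta_j$ cancel those in \eqref{reg}.
\end{proof}

We use Serre duality \cite{Se} in its Mittag-Leffler form. Let $\mathcal V$ be a holomorphic vector bundle on $X$, and let $\mathcal V'=\mathcal V^\vee\otimes\Omega_X^1$. Finitely many meromorphic germs $h_P$ of $\mathcal V$ give the principal parts of a global meromorphic section if and only if $\sum_P\Res_P(f\cdot h_P)=0$ for all $f\in H^0(\mathcal V')$.

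\begin{lemma}\label{germs}
Let $\Sigma$ be finite and nonempty, and let $h_P$, for $P\in\Sigma$, be meromorphic germs of $\mathcal V$. Suppose that $\sum_{P\in\Sigma}\Res_P(f\cdot h_P)=0$ for every meromorphic section $f$ of $\mathcal V'$ that is holomorphic off $\Sigma$. Then the $h_P$ are the germs of a single meromorphic section of $\mathcal V$ that is holomorphic off $\Sigma$.
\end{lemma}
\begin{proof}
Apply the criterion to $\mathcal V(-n\Sigma)$. It gives a section $h_n$, holomorphic off $\Sigma$, such that each $h_n-h_P$ vanishes to order at least $n$ at $P$. For large $n$ we have $H^0(\mathcal V(-n\Sigma))=0$. Hence $h_n$ is eventually independent of $n$.
\end{proof}

\begin{lemma}\label{lift}
Let $g$ be a meromorphic form of weight $k$, and let $\Sigma$ be finite.
\begin{enumerate}
\item If $\Sigma\neq\emptyset$, then $g=\xi G$ for a polar harmonic Maass form $G$ with $G_P^+$ holomorphic at every $P\notin\Sigma$.
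\item The form $g$ is orthogonal to $\bS_k^\Sigma(\rho)$ if and only if $g=\xi G$ for some $G$ with $G_P^+=0$ for $P\in\Sigma$ and $G_P^+$ holomorphic for $P\notin\Sigma$. Here $\Sigma$ may be empty.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Sigma'$ consist of $\Sigma$, the poles of $g$, the cusps and the elliptic points. Using cutoff functions, choose $G_0$ of weight $2-k$, smooth off $\Sigma'$ and equal to $\E_Pg$ near each $P\in\Sigma'$. The $\mathcal M$-valued form $(\frac i2y^{k-2}\bar g-\partial_{\bar z}G_0)d\bar z$ is smooth and vanishes near $\Sigma'$. For large $n$ we have $H^1(\mathcal M(n\Sigma))=0$, so this form is $\bar\partial u$ for a smooth section $u$ of $\mathcal M(n\Sigma)$. Take $G=G_0+u$.

(2) The condition is sufficient by Lemma \ref{stokes}. Conversely, let $g\perp\bS_k^\Sigma(\rho)$. If $\Sigma\ne\emptyset$, take $G$ from (1). By Lemmas \ref{stokes} and \ref{germs}, the germs $G_P^+$ with $P\in\Sigma$ come from an element of $\bM_{2-k}^\Sigma(\bar\rho)$. Subtract it from $G$. If $\Sigma=\emptyset$, take any $G$ with $\xi G=g$. The Mittag-Leffler criterion gives a meromorphic form with the same principal parts as the $G_P^+$, and we subtract it.
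\end{proof}

\section{The identity}

In this section and the next, $k=m+2\ge2$ is an integer and $\eps=(-1)^{k-1}$. We use the flipping operator of \cite{BOR,BKR}. Since we need all integral weights, we derive its properties from a polynomial-valued primitive; compare \cite{BrF}.

For a function $F$ with $\xi F$ holomorphic, put
\[
\Phi_F(z;Z)=\sum_{n=0}^m\frac{\partial_z^nF(z)}{n!}(Z-z)^n,\qquad \Fl F(z)=-\ov{\Phi_F(z;\bar z)}.
\]
The weight $-m$ action of $\SL_2(\C)$ preserves polynomials of degree at most $m$, and it preserves orders of contact. So the formation of $\Phi_F$ commutes with M\"obius changes of variable, and $\Fl$ commutes with the action of $\SL_2(\R)$. The operator $\Fl$ is antilinear and exchanges the multipliers $\rho$ and $\bar\rho$.

Differentiation gives
\[
\partial_z\Phi_F=\frac{\partial_z^{m+1}F}{m!}(Z-z)^m,\qquad \partial_{\bar z}\Phi_F=\frac i2\Big(\frac{Z-\bar z}{2i}\Big)^m\ov{\xi F}.
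\]
The first formula gives $\xi\Fl F=\B F$. This function is holomorphic, because $\partial_{\bar z}F$ is a polynomial of degree at most $m$ in $z$ with antiholomorphic coefficients. Now put $\Psi(z;Z)=-\ov{\Phi_F(z;\bar Z)}$. By the second formula, $\partial_z\Psi$ is a multiple of $(Z-z)^m$. Induction gives $\partial_z^n[\Psi(z;z)]=(\partial_Z^n\Psi)(z;z)$ for $n\le m$, so $\Psi=\Phi_{\Fl F}$. Therefore
\begin{equation}\label{flip}
\Fl^2=1,\qquad\xi\Fl=\B,\qquad\B\Fl=\xi.
\end{equation}

At an interior point put $j'=m-j$, $\nu_j=\eps\, j(j-1)\cdots(j-m)/m!$ and $\chi=\eps$. At a cusp put $j'=-j$, $\nu_j=(4\pi j)^{m+1}/m!$ and $\chi=-1$. In both cases $\nu_{j'}=\eps\nu_j$, and $\nu_j=0$ exactly when $j\in I_P$.

\begin{lemma}\label{table}
If $F$ is a polar harmonic Maass form, then so is $\Fl F$, and
\begin{align*}
c^-_{\Fl F}(j')&=\nu_j\ov{c_F^+(j)},& c^+_{\Fl F}(j')&=\eps\nu_j^{-1}\ov{c_F^-(j)}&&(j\notin I_P),\\
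c^-_{\Fl F}(j')&=-\eps\chi\,\ov{c_F^-(j)},& c^+_{\Fl F}(j')&=\chi\big(\ov{c_F^+(j)}+2C_j\ov{c_F^-(j)}\big)&&(j\in I_P).
\end{align*}
\end{lemma}
\begin{proof}
For $j\in I_P$ put $\psi_j=(\beta_j-C_j)\phi_j$. We claim that
\begin{equation}\label{basic}
\Fl\phi_j=\nu_j\beta_{j'}\phi_{j'}\quad(j\notin I_P),\qquad
\Fl\phi_j=\chi\phi_{j'},\quad\Fl\psi_j=-\eps\chi\psi_{j'}\quad(j\in I_P).
\end{equation}
Granting this, $\Fl^2=1$ gives $\Fl(\beta_j\phi_j)=\eps\nu_j^{-1}\phi_{j'}$ for $j\notin I_P$. The substitution $n\mapsto m-n$ gives $C_{j'}=\eps C_j$. The lemma then follows by applying $\Fl$ term by term.

At a cusp, the definition of $\Fl$ gives
\[
\Fl\phi_j=-e^{-4\pi jy}\sum_{n=0}^m\frac{(4\pi jy)^n}{n!}\,\phi_{-j},\qquad
\Fl y^{m+1}=-\sum_{n=0}^m(-1)^n\binom{m+1}{n}y^{m+1}=\eps y^{m+1}.
\]
These formulas are \eqref{basic}.

At an interior point, write $F=\lambda^m\widetilde F(w)$. We have $w(\bar z)=1/\bar w$ and $\ov{\lambda(\bar z)}=-w\lambda$. So the covariance of $\Phi_F$ gives
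\begin{equation}\label{disc}
\widetilde{\Fl F}=\eps\sum_{n=0}^m\frac{\ov{\partial_w^n\widetilde F}}{n!}\,w^{m-n}(1-t)^n,\qquad
\B F=\frac{\eps}{m!}\lambda^{-k}\partial_w^{m+1}\widetilde F .
\end{equation}
Hence $\B\phi_j=\nu_j\phi_{j'}^*$ and
\[
\Fl\phi_j=\eps\phi_{j'}\sum_{n=0}^m\binom jn t^{j-n}(1-t)^n.
\]
If $j\in I_P$, the sum is $1$. If $j\notin I_P$, its exponents lie between $j-m$ and $j$, so it is a Laurent polynomial in $t$ with no constant term. The same holds for $\beta_{j'}$. The function $\Fl\phi_j-\nu_j\beta_{j'}\phi_{j'}$ is killed by $\xi$. It is therefore a constant multiple of $\phi_{j'}$, and the constant is zero.

Finally, let $j\in I_P$. The function $\widetilde\psi_j$ is $b_jw^j\log t$ plus a polynomial of degree at most $m$ in $w$, with coefficients depending on $\bar w$. Since
\[
\partial_w^{m+1}(w^j\log w)=(-1)^{m-j}j!\,(m-j)!\,w^{j-m-1},
\]
we get $\B\psi_j=-\phi_{j'}^*$. So $\widetilde{\Fl\psi_j}+\widetilde\psi_{j'}$ is holomorphic on the punctured disc. But $\widetilde\psi_j=w^j\int_1^tu^{-j-1}(1-u)^mdu$ vanishes to order $m+1$ on $|w|=1$, and so does $\widetilde\psi_{j'}$. By \eqref{disc}, our holomorphic function extends continuously by zero to the unit circle. Hence it is zero, which proves \eqref{basic}.
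\end{proof}

\begin{proof}[Proof of \eqref{new}]
By Lemma \ref{stokes} and \eqref{flip},
\[
\langle\xi F,\xi G\rangle=\sum_P\omega_P\sum_j\ov{c_F^-(j)}\cdot c_G^+(j),\qquad
\langle\B G,\B F\rangle=\sum_P\omega_P\sum_j\ov{c^-_{\Fl G}(j')}\cdot c^+_{\Fl F}(j').
\]
By Lemma \ref{table}, the $j$th term of the last inner sum is
\[
\eps\,\ov{c_F^-(j)}\cdot c_G^+(j)\quad(j\notin I_P),\qquad
-\eps\big(\ov{c_F^+(j)}+2C_j\ov{c_F^-(j)}\big)\cdot c_G^-(j)\quad(j\in I_P).
\]
In $\langle\xi F,\xi G\rangle-\eps\langle\B G,\B F\rangle$ the non-critical terms cancel, and the critical terms give \eqref{new}. Only cusps and poles of $\xi F$ or $\xi G$ contribute.
\end{proof}

\section{The radical and signature for integral $k\ge2$}

\begin{lemma}\label{rigid}
A meromorphic form of weight $k$ whose expansion at one point $P$ has only critical terms is zero.
\end{lemma}
\begin{proof}
If $P$ is a cusp, the form is constant, and a constant of weight $k\ne0$ is zero. If $P$ is interior, the form is a rational function whose only possible pole in $\HH$ is $\z$. Its set of poles is $\Gamma$-invariant, so it has no pole at $\z$. All critical terms are polar terms, so the form is zero.
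\end{proof}

\begin{lemma}\label{onto}
For finite nonempty $\Sigma$, the map $(\pi_P)_{P\in\Sigma}:\bM_{2-k}^\Sigma(\rho)\to\bigoplus_{P\in\Sigma}V^{\Gamma_P}$ is surjective.
\end{lemma}
\begin{proof}
The space $V^{\Gamma_P}$ consists of the $\Gamma_P$-invariant combinations of the critical $\phi_j$. So a linear functional on the target has the form $\sum_P(h_P,\,\cdot\,)_P$, where $h_P$ is an invariant combination of the critical $\phi_j^*$, for the multiplier $\bar\rho$. We have $(h_P,\pi_PH)_P=(h_P,H)_P$. If the functional kills the image, Lemma \ref{germs} shows that the $h_P$ are the germs of a global form. They vanish by Lemma \ref{rigid}.
\end{proof}

This also proves the last assertion of Theorem \ref{A}. If $\xi F$ and $\xi G$ are residue-free, the right side of \eqref{new} is zero. If $\xi F$ is not residue-free, let $\Sigma$ be the set of points where it has a nonzero critical coefficient. Lemma \ref{onto}, for $\bar\rho$, gives a meromorphic $G$ with $c_G^+(j)=\omega_Pc_F^-(j)$ for $P\in\Sigma$ and $j\in I_P$. Then $\xi G=0$ and the right side of \eqref{new} is positive.

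\begin{proof}[Proof of Theorem \ref{B}]
(1) If $H$ is meromorphic, Lemma \ref{table} gives $(\Fl H)_P^+=\Fl\pi_PH$, which is holomorphic at $P$. Since $\B H=\xi\Fl H$, Lemma \ref{stokes} yields
\begin{equation}\label{bolpair}
\langle f,\B H\rangle=\sum_{P\in\Sigma}(f,\Fl\pi_PH)_P\qquad(f\in\bS_k^\Sigma(\rho)).
\end{equation}
This proves that the condition is sufficient.

Conversely, let $g\perp\bS_k^\Sigma(\rho)$. Take $G$ from Lemma \ref{lift}(2) and put $H=\Fl G$, so that $g=\B H$. At $P\in\Sigma$ we have $G_P^+=0$. By Lemma \ref{table}, $\xi H$ has only critical terms there, so $\xi H=0$ by Lemma \ref{rigid}. Thus $H$ is meromorphic, and $\Fl\pi_PH=G_P^+=0$ for $P\in\Sigma$. Finally, the formula $\B\phi_j=\nu_j\phi_{j'}^*$ shows that $\B H\in\bS_k^\Sigma(\rho)$ if and only if $H\in\bM_{2-k}^\Sigma(\rho)$.

(2) Let $\mathcal R$ be the radical, let $\mathcal N=\B\,\bM_{2-k}^\Sigma(\rho)$, and let $\mathcal Z\subset\bS_k^\Sigma(\rho)$ be the subspace of residue-free forms. By (1), \eqref{bolpair} and Lemma \ref{onto},
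\[
\mathcal R\subset\mathcal N\subset\mathcal Z=\mathcal N^\perp .
\]
The kernel of $\B$ on meromorphic forms is $V^\Gamma$, and each $\pi_P$ restricts to the inclusion on $V^\Gamma$. Hence $\mathcal N/\mathcal R\cong(\bigoplus_{P\in\Sigma}V^{\Gamma_P})/V^\Gamma$ has dimension $r$. It is a totally isotropic subspace of the non-degenerate space $\bS_k^\Sigma(\rho)/\mathcal R$. Therefore that space is the orthogonal sum of $r$ hyperbolic planes and a copy of $\mathcal Z/\mathcal N$.

Write $\mathcal Z=S_k(\rho)\perp\mathbb D$. Then $\mathcal N\subset\mathbb D$. It remains to show that $\mathbb D/\mathcal N$ has dimension $d_{\bar\rho}$ and is definite of sign $\eps$.

Let $\mathcal G$ be the space of polar harmonic Maass forms $G$ with $\xi G\in\mathcal Z$ and with every $G_P^+$ holomorphic. Lemma \ref{lift}(2), applied to the empty set, gives $\xi\mathcal G=\mathbb D$. Lemma \ref{table} gives $\B\mathcal G\subset S_k(\bar\rho)$. This inclusion is an equality. Indeed, for $h\in S_k(\bar\rho)$, choose $H$ with $\xi H=h$ as in Lemma \ref{lift}(1). Then $\Fl H\in\mathcal G$ by Lemma \ref{table}, and $\B\Fl H=h$.

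For $F,G\in\mathcal G$, Theorem \ref{A} says $\langle\xi F,\xi G\rangle=\eps\langle\B G,\B F\rangle$. So $\mathbb D$ modulo its own radical has dimension $d_{\bar\rho}$ and is definite of sign $\eps$. That radical is $\{\xi G:G\in\mathcal G,\ \B G=0\}$, and it contains $\mathcal N$. Conversely, if $\B G=0$, then $\Fl G$ is meromorphic and $\xi G=\B\Fl G\in\mathcal N$. This proves (2).

(3) As $\Sigma_0$ runs over the finite subsets of $\Sigma$, the number $r$ in (2) is unbounded. This gives the signature. Let $g\perp\bS_k^\Sigma(\rho)$ and fix $P_0\in\Sigma$. By (1), $g=\B H$ with $\pi_{P_0}H=0$. This $H$ is unique, because $\pi_{P_0}$ is injective on $V^\Gamma$. Applying (1) to $\{P_0,P\}$ shows that $\pi_PH=0$ for every $P\in\Sigma$. So $H$ vanishes at infinitely many points of $X$, and $H=0$.
\end{proof}

For even $k$, the space $\mathbb D/\mathcal N$ is negative definite, as the sign in \eqref{old} requires. In \cite[Corollary 1.3]{BK} the corresponding quotient is called positive definite; the sign is dropped in the proof of Corollary 5.2 there.

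\section{A contour formula in every real weight}

Let $k\in\R$. Put
\[
\kappa(z,\tau)=\Big(\frac{z-\bar\tau}{2i}\Big)^{k-2},\qquad J_\gamma(z)=\rho(\gamma)(cz+d)^{k-2}.
\]
A form of weight $k$ satisfies $f(\gamma z)\,d(\gamma z)=J_\gamma(z)f(z)\,dz$. We also have
\begin{gather}
J_\gamma(z)^{\mathsf T}\kappa(\gamma z,\gamma\tau)\ov{J_\gamma(\tau)}=\kappa(z,\tau),\label{inv}\\
\kappa(z,\tau)=\lambda(z)^{k-2}\,\ov{\lambda(\tau)^{k-2}}\sum_{n\ge0}b_n\,w(z)^n\,\ov{w(\tau)}^{\,n}.\label{kexp}
\end{gather}
In each identity the two sides are holomorphic in $(z,\bar\tau)$ and agree for $z=\tau$.

Fix $P\in X$. If $P$ is interior, work on the universal cover of $\HH\setminus\{\z\}$. Let $\ell=\log w$, let $T$ be the deck transformation $\ell\mapsto\ell+2\pi i$, and put
\[
L(z,\tau)=-\frac1{4\pi}\kappa(z,\tau)\big(\ell(z)+\ov{\ell(\tau)}\big).
\]
If $P$ is a cusp, let $Tz=z+1$ and $A=\rho(T)$, and put
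\[
L(z,\tau)=\mathcal L(z-\bar\tau),\qquad
\mathcal L(u)=\frac i4\CT_{s=0}\sum_{n\ne0}\sgn(n)\,\bar A^{-n}\Big(\frac{u+n}{2i}\Big)^{k-2-s}.
\]
Here $\CT$ denotes the constant term of the continuation from $\operatorname{Re}s\gg0$. One-sided sums of this kind are used in \cite{BCD}. After diagonalizing $A$, the two tails of the series are Hurwitz--Lerch zeta functions. They continue meromorphically in $s$, and holomorphically in $u$ on any given disc if the tails start far enough out. Hence:
\begin{itemize}
\item[(L)] $\mathcal L$ is holomorphic on $\HH$ and extends holomorphically across every real point other than the nonzero integers. The difference $\mathcal L(u)-\frac i4\bar A^{-1}\big(\frac{u+1}{2i}\big)^{k-2}$ extends across $u=-1$.
\end{itemize}

\begin{lemma}\label{loop}
Let $g$ be a meromorphic form of weight $k$. For $z$, $z_0$ and all paths near $P$,
\begin{equation}\label{loopeq}
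\E_Pg(z)=\frac i4\Big(\int_{z_0}^z+\int_{Tz_0}^z\Big)\kappa(z,\tau)\,\ov{g(\tau)\,d\tau}+\int_{z_0}^{Tz_0}L(z,\tau)\,\ov{g(\tau)\,d\tau}.
\end{equation}
\end{lemma}
\begin{proof}
The paths are compact, so it suffices to treat one term $g=v\phi_j^*$ of the local expansion.

Let $P$ be interior. Since $L(z,T\tau)-L(z,\tau)=\frac i2\kappa(z,\tau)$, the right side does not depend on $z_0$. Take $z_0=z$ and $w(\tau)=w(z)e^{i\theta}$. By \eqref{kexp}, the right side becomes
\[
\bar v\,\phi_j(z)\sum_{n\ge0}b_nt^{n-j}\,\frac1{2\pi}\int_0^{2\pi}\big(\log t+i(\pi-\theta)\big)e^{-i(n-j)\theta}d\theta .
\]
The normalized integral is $1/(n-j)$ if $n\ne j$, and $\log t$ if $n=j$. The total is $\bar v\beta_j\phi_j$.

Let $P$ be a cusp. Replace the exponent $k-2$ by $k-2-s$ throughout the right side, with $\operatorname{Re}s\gg0$. Since $g(\tau+1)=Ag(\tau)$, the sum unfolds to integrals along two horizontal rays. With $\eta=(z-\bar\tau)/2i$, we get
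\[
\frac i4\Big(\int_{z-\infty}^z+\int_{z+\infty}^z\Big)\eta^{k-2-s}\,\ov{g(\tau)\,d\tau}
=-\frac{\bar v\,\phi_j(z)}2\Big(\int_y^{y+i\infty}+\int_y^{y-i\infty}\Big)\eta^{k-2-s}e^{4\pi j\eta}d\eta .
\]
For $j\ne0$, the last two integrals are $y^{k-1-s}E_{2-k+s}(-4\pi jy\mp i0)$. For $j=0$, both equal $-y^{k-1-s}/(k-1-s)$. In either case the constant term of the expression at $s=0$ is $\bar v\beta_j\phi_j$.
\end{proof}

\section{Non-degeneracy}

From now on $k\notin\Z_{\ge2}$. Then $b_n\ne0$ for all $n\geq0$, and $|b_n|^{1/n}\to1$.

For a compactly supported $\C^N$-valued measure $\mu$ on $\HH$, define its transform by
\[
\widehat\mu(z)=\int\kappa(z,\tau)\,\ov{d\mu(\tau)}.
\]
Use the coordinates $w,\lambda$ at any fixed point of $\HH$. Call a holomorphic function $h:\HH\to\C^N$ \emph{regular} at $x\in\mathbb P^1(\R)$ if $\lambda^{2-k}h$ extends holomorphically across $x$. Write $h|\gamma=J_\gamma^{\mathsf T}\,(h\circ\gamma)$ for the action of weight $2-k$ with multiplier $\bar\rho$.

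\begin{lemma}\label{meas}\leavevmode
\begin{enumerate}
\item If $\widehat\mu=0$, then $\int u\,d\mu=0$ for every holomorphic $u:\HH\to\C$.
\item A function $h$ is a transform if and only if it is regular at every point of $\mathbb P^1(\R)$.
\item The function $h|\gamma$ is regular at $x$ if and only if $h$ is regular at $\gamma x$. Also, $\widehat\mu|\gamma$ is the transform of a measure supported in $\gamma^{-1}\operatorname{supp}\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{kexp}, $\lambda^{2-k}\widehat\mu=\sum_n b_n\ov{\mu_n}w^n$, where $\mu_n=\int\lambda^{k-2}w^nd\mu$. If $\widehat\mu=0$, all $\mu_n$ vanish. Expanding $\lambda^{2-k}u$ in powers of $w$ gives (1).

The series above has radius of convergence greater than $1$, so $\widehat\mu$ is regular everywhere. Conversely, suppose that $\lambda^{2-k}h=\sum h_nw^n$ has radius of convergence greater than $1$. Then $\mu_n:=\ov{h_n}/b_n=O(q^n)$ for some $q<1$. On a circle $|w|=q'$ with $q<q'<1$, define $\mu$ by $\lambda^{k-2}d\mu=\frac1{2\pi i}\sum\mu_nw^{-n-1}dw$. Then $h=\widehat\mu$, which proves (2).

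The factor $\lambda(z)^{2-k}(cz+d)^{k-2}\lambda(\gamma z)^{k-2}$ is a constant multiple of $\big(\frac{z-\gamma^{-1}\bar\z}{z-\bar\z}\big)^{k-2}$. It is holomorphic and nonzero near $\mathbb P^1(\R)$. This gives the first claim in (3), and \eqref{inv} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1) and (2)]
Part (2) follows from part (1) and Lemma \ref{lift}(2), applied to one point of $\Sigma$. To prove (1), let $G_P^+=0$ and $g=\xi G$. By Lemma \ref{loop}, near $P$ we have
\begin{equation}\label{split}
G(z)=\frac i2\int_{z_0}^z\kappa(z,\tau)\,\ov{g(\tau)\,d\tau}+h(z),\qquad
h(z)=\int_{z_0}^{Tz_0}\Big(L-\frac i4\kappa\Big)(z,\tau)\,\ov{g(\tau)\,d\tau}.
\end{equation}
If $P$ is a cusp, $h$ is holomorphic for $\operatorname{Im}z>-\operatorname{Im}z_0$. If $P$ is interior, $h$ is holomorphic on the universal cover of $\HH\setminus\{\z\}$. By real-analyticity, \eqref{split} persists along all paths that avoid the singularities of $G$, and $\z$ in the interior case.

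\emph{Step 1: $g$ has no poles in $\HH$.} Let $\tau_0\in\HH$, with $\tau_0\ne\z$ if $P$ is interior. A small loop around $\tau_0$ changes neither $G$ nor $h$. So $\oint_{\tau_0}\kappa(z,\tau)\ov{g(\tau)d\tau}=0$ for $z$ in an open set, hence for all $z\in\HH$. By Lemma \ref{meas}(1), $\oint_{\tau_0}ug\,d\tau=0$ for all polynomials $u$. Thus $g$ is holomorphic at $\tau_0$. By modularity it is also holomorphic at $\z$.

It follows that \eqref{split} holds on $\HH$ with $h$ holomorphic; in the interior case the coefficient of $\ell(z)$ vanishes by Cauchy's theorem. From $G|\gamma=G$ and \eqref{inv} we obtain
\begin{equation}\label{cob}
(h|\gamma-h)(z)=\frac i2\int_{z_0}^{\gamma^{-1}z_0}\kappa(z,\tau)\,\ov{g(\tau)\,d\tau}\qquad(\gamma\in\Gamma).
\end{equation}

\emph{Step 2: $h$ is a transform.} If $P$ is interior, then $h(z)=-\frac1{4\pi}\int_{z_0}^{Tz_0}\kappa(z,\tau)\ov{\ell(\tau)g(\tau)d\tau}$, which is a transform. If $P$ is a cusp, $h$ is regular at every point of $\R$. Choose $\gamma$ with $\gamma\infty\ne\infty$. Then $h|\gamma$ is regular at $\infty$, and so is the right side of \eqref{cob}. Hence $h$ is regular at $\infty$, and Lemma \ref{meas}(2) applies.

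\emph{Step 3: $g=0$.} Write $h=\widehat\mu$. Let $W\subset\HH$ be a closed disc containing $z_0$ and $\operatorname{supp}\mu$. Choose $\gamma$ with $W\cap\gamma^{-1}W=\emptyset$, and let $I$ be the straight segment from $z_0$ to $\gamma^{-1}z_0$. By \eqref{cob} and Lemma \ref{meas}, there is a measure $\mu'$ supported in $W\cup\gamma^{-1}W$ such that
\[
\int_I\frac{g(\tau)\,d\tau}{\tau-\zeta}=\int\frac{d\mu'(\tau)}{\tau-\zeta}\qquad(\operatorname{Im}\zeta<0).
\]
This identity continues to the connected set $\C\setminus(W\cup I\cup\gamma^{-1}W)$. Across the part of $I$ between the two discs, the right side is continuous, while the left side jumps by $2\pi ig$. So $g=0$. Then $G=\E_Pg=0$ near $P$, and hence $G=0$.
\end{proof}

For scalar forms on groups with cusps, Step 3 is the injectivity theorem of Bruggeman, Choie and Diamantis \cite[Theorem A(i)]{BCD}. The argument above also covers vector-valued forms and cocompact groups.

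\section{Infinite signature}

We prove Theorem \ref{C}(3). It suffices to take $\Sigma=\{P\}$ and to find, for each $r\ge1$, a family of $2r$ forms in $\bS_k^{\{P\}}(\rho)$ whose Gram matrix has signature $(r,r)$. This is an open condition on Hermitian matrices of size $2r$. So it is enough to find such a matrix in the closure of the set of Gram matrices.

\subsection*{Step 1: a boundary formula}
Let $\mathcal D$ be the Dirichlet or Ford region of $P$. It is the set of $z$ such that, for all $\gamma\notin\Gamma_P$,
\[
\operatorname{dist}(z,\z)<\operatorname{dist}(\gamma z,\z)\quad(P\text{ interior}),\qquad
\operatorname{Im}z>\operatorname{Im}\gamma z\quad(P\text{ a cusp}).
\]
This is a $\Gamma_P$-invariant convex polygon, and its translates form a locally finite tiling of $\HH$. Choose a short closed segment $\sigma$ inside one side of $\mathcal D$, whose translates under $\Gamma/\{\pm I\}$ are pairwise disjoint. Let $\gamma^{-1}\mathcal D$ be the tile on the other side of $\sigma$. The element $\gamma\notin\Gamma_P$ is fixed from now on.

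Let $\Omega$ be the intersection of $\mathcal D$ with an open hyperbolic disc about $\z$, or with a half-plane $y>y_0$, large enough to contain $\sigma$. Then $\sigma$ and $\gamma\sigma$ both lie on $\partial\Omega$. Let $K\subset X$ be the complement of $(\Gamma_P\backslash\Omega)\cup\{P\}$. It is compact. Near $\sigma$ it consists only of the geodesic containing $\sigma$.

If $P$ is interior, let $\mathcal C=\partial\Omega$ and $\Delta=\Gamma_P\cup\Gamma_P\gamma$. If $P$ is a cusp, let $\mathcal C$ be one period of $\partial\Omega$ containing $\sigma$. In that case modify $\gamma$ by a translation so that $\gamma\sigma\subset\mathcal C$, and let $\Delta=\{1,\gamma\}$. Give $\mathcal C$ the boundary orientation, and start it at a point outside $\Gamma\sigma$.

The translates of $\sigma$ that meet $\mathcal C$ are the arcs $\delta\sigma$ with $\delta\in\Delta$. Put $o_\delta=1$ for $\delta\in\Gamma_P$, and $o_\delta=-1$ otherwise. The map $\delta:\sigma\to\mathcal C$ has orientation sign $o_\delta$, and $\sum_{\delta\in\Delta}o_\delta=0$.

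Let $f,g\in\bS_k^{\{P\}}(\rho)$. They are holomorphic on the closure of $\Omega$, except at $\z$. So \eqref{loopeq} continues $\E_Pg$ up to $\mathcal C$, and we may move $z_0$ to the starting point of $\mathcal C$. The continuation is single-valued and $\Gamma_P$-invariant, since this is true near $P$. Apply \eqref{exact}, with $\E_Pg$ in place of $G$, on the region between $\mathcal C$ and $\partial U_P$. The integral over $\partial U_P$ cancels the added term in \eqref{reg}, leaving
\begin{equation}\label{hab}
\langle f,g\rangle=\int_Kf\cdot\bar g\,y^{k-2}dx\,dy
-\frac1{e_P}\int_{\mathcal C}\!\int_{\mathcal C}f(z)\,dz\cdot\Big(\frac i4\sgn(z,\tau)\kappa(z,\tau)+L(z,\tau)\Big)\ov{g(\tau)\,d\tau}.
\end{equation}
Here $\sgn(z,\tau)=1$ if $\tau$ precedes $z$ on $\mathcal C$, and $\sgn(z,\tau)=-1$ otherwise. This is an analogue of Haberland's formula \cite{Ha}.

\subsection*{Step 2: concentrating forms on $\sigma$}
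We use the Bishop--Mergelyan theorem \cite{Bi}; see also \cite{FFW}. It concerns a compact set $K$ in an open Riemann surface $Y$ such that $Y\setminus K$ has no relatively compact component. It says that every continuous function on $K$ that is holomorphic in the interior of $K$ is a uniform limit of functions holomorphic on $Y$.

This applies to our $K$ in $Y=X\setminus\{P\}$. Since $Y$ is a smooth affine curve, its holomorphic functions extend to an ambient affine space, where they are locally uniform limits of polynomials. So the approximating functions may be taken meromorphic at $P$.

The bundle $\mathcal S(nP)$ is globally generated for large $n$. After shrinking $\sigma$, we can therefore choose $f_1,\dots,f_N\in\bS_k^{\{P\}}(\rho)$ that are linearly independent at each point of $\sigma$. Let $\varphi:\sigma\to\C^N$ be continuous and zero at the endpoints, and write $\varphi=\sum_a\varphi_af_a$. Extend each $\varphi_a$ by zero to $K$. It is then continuous on $K$ and zero in the interior. Approximate it by meromorphic functions $u_{a,n}$ as above.

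The forms $\sum_au_{a,n}f_a$ lie in $\bS_k^{\{P\}}(\rho)$. They tend to zero in $L^2(K)$, because the $f_a$ are square-integrable on $K$ and $\sigma$ has measure zero. On $\mathcal C$ they converge uniformly to the automorphic extension of $\varphi$, which is supported on the arcs $\delta\sigma$.

Now pass to the limit in \eqref{hab} and pull each pair of arcs back to $\sigma\times\sigma$. By \eqref{inv}, the sign terms on the diagonal pairs $\delta\sigma\times\delta\sigma$ add up to a multiple of $\sum o_\delta=0$. For $\delta\neq\delta'$, the sign is a constant $s_{\delta\delta'}=\pm1$ on $\delta\sigma\times\delta'\sigma$. Put $s_{\delta\delta}=0$. We conclude that every Gram matrix of the form
\[
Q(\varphi,\psi)=\int_\sigma\!\int_\sigma\varphi(z)\,dz\cdot\mathcal K(z,\tau)\,\ov{\psi(\tau)\,d\tau}
\]
is a limit of Gram matrices of modular forms, where
\begin{equation}\label{K}
\mathcal K(z,\tau)=-\frac1{e_P}\sum_{\delta,\delta'\in\Delta}o_\delta o_{\delta'}\,J_\delta(z)^{\mathsf T}\Big(\frac i4s_{\delta\delta'}\kappa+L\Big)(\delta z,\delta'\tau)\,\ov{J_{\delta'}(\tau)}.
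\end{equation}
In particular, $Q$ is Hermitian.

\subsection*{Step 3: moving away from $\sigma$}
The kernel $\mathcal K$ continues holomorphically in $(z,\bar\tau)$ to $U\times U$. Here $U=\HH$ if $P$ is a cusp. If $P$ is interior, $U$ is the universal cover of $\HH\setminus\{\z,\gamma^{-1}\z\}$, with a fixed lift of $\sigma$.

Let $U'\subset U$ be open, connected and relatively compact, and let it contain $\sigma$. Let $\mathcal H$ be the Hilbert space of square-integrable holomorphic maps $U'\to\C^N$. The kernel is bounded on $U'\times U'$, so it lies in the Hilbert tensor product $\mathcal H\otimes\ov{\mathcal H}$. It therefore defines a continuous sesquilinear form on the dual $\mathcal H^*$.

On the functionals $u\mapsto\int_\sigma\varphi\cdot u\,dz$ this form is $Q$, and we keep that name for it. These functionals are dense in $\mathcal H^*$, because a function killed by all of them vanishes on $\sigma$ and hence on $U'$. We may choose $U'$ to contain any given finite subset of $U$. So it suffices to find $2r$ functionals, built from values and derivatives at points of $U$, whose Gram matrix for $Q$ has signature $(r,r)$.

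\subsection*{Step 4: $P$ is interior}
Let $z\mapsto z^+$ be a deck transformation of $U$ given by a loop with winding number $1$ about $\z$ and $0$ about $\gamma^{-1}\z$. It adds $2\pi i$ to $\ell(\delta z)$ for $\delta\in\Gamma_P$, and it fixes $\ell(\delta z)$ for $\delta\in\Gamma_P\gamma$. By \eqref{K} and \eqref{inv},
\begin{equation}\label{mono}
\mathcal K(z^+,\tau)-\mathcal K(z,\tau)=\frac i2\sum_{\delta\in\Delta}o_\delta\,\kappa(z,\delta\tau)\,\ov{J_\delta(\tau)}.
\end{equation}
The right side is single-valued in $\tau\in\HH$. So the functionals $\Lambda_{z,v}(u)=v\cdot(u(z^+)-u(z))$, for $z\in U$ and $v\in\C^N$, span a totally isotropic space.

Choose distinct points $\tau_1,\dots,\tau_r\in\sigma$ and a vector $v_0\ne0$. Put $\Lambda'_b(u)=v_0\cdot u(\tau_b)$. The points $\delta\tau_b$ are all distinct. By Lemma \ref{meas}(1), the functions $\kappa(\cdot,\delta\tau_b)$ are linearly independent. Hence the $r$ functions of $z$ obtained by applying \eqref{mono}, at $\tau=\tau_b$, to $\bar v_0$ are linearly independent.

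We can therefore choose $\Lambda_1,\dots,\Lambda_r$ among the $\Lambda_{z,v}$ so that the matrix $B=(Q(\Lambda_a,\Lambda'_b))$ is invertible. The Gram matrix of the $\Lambda_a$ and $\Lambda'_b$ has the form $\left(\begin{smallmatrix}0&B\\B^*&*\end{smallmatrix}\right)$. It has signature $(r,r)$.

\subsection*{Step 5: $P$ is a cusp}
Choose $x_1,\dots,x_r\in\R$ such that the $3r$ numbers $x_a$, $\gamma x_a$, $\gamma(x_a+1)$ are finite and distinct modulo $\Z$. Since $\gamma\infty\neq\infty$, each successive choice only has to avoid a countable set.

Let $x,x'$ range over the $2r$ points $x_a$, $x_a+1$. By (L) and $s_{\delta\delta}=0$, every term of \eqref{K} extends holomorphically to a neighbourhood of $(z,\bar\tau)=(x,x')$, with one exception. The exception is the term $-\mathcal L(z-\bar\tau)$, at the pairs $(x_a,x_a+1)$ and $(x_a+1,x_a)$.

Fix a positive integer $M$ with $2M>k-2$, and a unit vector $v$. For $\eta>0$ put
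\[
\Lambda_a(u)=\eta^{M+1-k/2}\,v\cdot u^{(M)}(x_a+i\eta),\qquad
\Lambda'_a(u)=\eta^{M+1-k/2}\,(Av)\cdot u^{(M)}(x_a+1+i\eta).
\]
The terms that extend holomorphically contribute $O(\eta^{2M+2-k})=o(1)$ to the Gram matrix as $\eta\to0$. By (L), the exceptional term gives
\[
Q(\Lambda_a,\Lambda'_a)\longrightarrow\alpha:=-i\,4^{-M-1}(k-2)(k-3)\cdots(k-1-2M).
\]
This is nonzero because $k\notin\Z_{\ge2}$. So the Gram matrix tends to $\left(\begin{smallmatrix}0&\alpha I_r\\\bar\alpha I_r&0\end{smallmatrix}\right)$, and it has signature $(r,r)$ for small $\eta$. This completes the proof of Theorem \ref{C}. \qed

\end{document}
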